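\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}

\title[Front spacing and the gaps of a branching random walk]{Front spacing in a triangular system of Fisher--KPP type and the gaps at the tip of a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ranked positions of a branching Brownian motion, or of a branching random walk, are governed by an infinite triangular system of Fisher--KPP type. The distance between its $n$-th and $(n+1)$-st fronts is the large-time limit $d_n$ of the mean gap between the $n$-th and $(n+1)$-st rightmost particles. We prove that $d_n=\frac1n-\frac{1+o(1)}{n\ln n}$, as predicted by Brunet and Derrida in 2009, and that both terms are the same for a general class of branching random walks. For binary branching Brownian motion we also show that $d_n<1/n$ for every $n$, and that $d_n$ and $1/n-d_n$ are completely monotone sequences.
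\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spacing of the fronts in the infinite triangular system
\begin{equation}\label{system}
\begin{split}
&v^j_t=v^j_{xx}+\sum_{i=0}^{j-1}(v^i-v^{i+1})\,v^{j-i},\qquad j\ge1,\quad t>0,\ x\in\R,\\
&v^0\equiv1,\qquad v^1(0,x)=\one_{\{x\le0\}},\qquad v^j(0,x)=0\quad\text{for }j\ge2,
\end{split}
\end{equation}
and in its analogues for branching random walks. The first component solves the Fisher--KPP equation, and each later component is driven by the earlier ones. The value $v^j(t,x)$ is the probability that a binary branching Brownian motion (BBM) has at least $j$ particles in $[x,\infty)$ at time $t$. In the frame $2t-\frac32\ln t$, each $v^j$ converges to a profile $V^j$. The distance between two consecutive fronts,
\begin{equation}\label{dn}
d_n=\int_\R\big(V^n(x)-V^{n+1}(x)\big)\,dx,
\end{equation}
is the mean gap between the $n$-th and $(n+1)$-st particles at the tip of the BBM.

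On the basis of a formal analysis and of simulations, Brunet and Derrida \cite{BD09,BD11} predicted the universal behavior
\begin{equation}\label{prediction}
d_n\simeq\frac1n-\frac1{n\ln n}\qquad\text{as }n\to\infty .
\end{equation}
For a Poisson process of intensity $e^{-x}dx$, which describes the extremes of independent particles, the $n$-th mean gap is exactly $1/n$. The second term in \eqref{prediction} thus measures the effect of the correlations created by branching. Our goal is to prove \eqref{prediction}. We first recall the model and the known results that we use.

\subsection{Preliminaries on the Fisher--KPP equation and branching random walks}

In binary BBM, particles diffuse with generator $\partial_x^2$ and split into two at rate $1$. The tail distribution of the rightmost particle solves $u_t=u_{xx}+u-u^2$ \cite{McKean}. Bramson \cite{Bramson} showed that this solution converges to a traveling wave in the frame $2t-\frac32\ln t$; PDE proofs were given in \cite{HNRR,NRR}. The whole cloud of particles converges in the same frame \cite{ABBS,ABK}.

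A branching random walk starts from one particle at the origin. In each generation, every particle is replaced by children whose displacements form an independent copy of a point process $\Xi=\sum_{i=1}^{\nu}\delta_{\xi_i}$. We make the following assumptions throughout.
\begin{itemize}
\item[(H1)] $\nu\ge1$ almost surely, $\E\nu>1$, $\ \E\sum_ie^{\xi_i}=1$ and $\ \E\sum_i\xi_ie^{\xi_i}=0$.
\item[(H2)] $\E\big[\big(\sum_i(e^{-\delta\xi_i}+e^{(1+\delta)\xi_i})\big)^2\big]<\infty$ for some $\delta>0$.
\item[(H3)] The points $\xi_i$ are almost surely distinct, and the measure $\E\,\Xi$ has a density.
\end{itemize}
The two identities in (H1) fix the frame and the unit of length. An affine change of variables achieves them whenever $\theta^{-1}\ln\E\sum_ie^{\theta\xi_i}$ has an interior minimum at some $\theta_*>0$, and this change multiplies all gaps by $\theta_*$. Siblings may be dependent. The assumptions hold for binary BBM observed at integer times in the frame $2t$. After rescaling, they also hold for BBM with any supercritical offspring law of finite variance and without deaths, and for Gaussian steps on a regular tree.

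We write $\nu_m$ for the size of generation $m$, and $X_m^{(1)}\ge X_m^{(2)}\ge\dots$ for its positions. We let $N_m(x)$ be the number of these positions in $[x,\infty)$, and set
\[
v^j_m(x)=\Prob\big(N_m(x)\ge j\big).
\]

\begin{theorem}[\cite{Aidekon,Madaule}]\label{known}
The sequence $X^{(1)}_m+\frac32\ln m$ is tight, and
\begin{equation}\label{tail}
\Prob\big(X_m^{(1)}+\tfrac32\ln m\ge x\big)\le C(1+x)e^{-x},\qquad x\ge0,\ m\ge1 .
\end{equation}
Moreover, the point process $\sum_j\delta_{X^{(j)}_m+\frac32\ln m}$ converges in law, in the vague topology, to
\[
\mathcal X=\sum_i\sum_{y\in\mathcal C_i}\delta_{\ln Z+\zeta_i+y}.
\]
Here $Z>0$ is a random variable, $(\zeta_i)$ is a Poisson process of intensity $e^{-\zeta}d\zeta$, the $\mathcal C_i$ are copies of a point process $\mathcal C$ whose largest atom is $0$, and all of these are independent.
\end{theorem}

\subsection{Main results}

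Our main theorem establishes the prediction \eqref{prediction} and its universality.

\begin{theorem}\label{gaps}
Assume (H1)--(H3). For every $n\ge1$ the limit
\[
d_n=\lim_{m\to\infty}\E\Big[\big(X_m^{(n)}-X_m^{(n+1)}\big)\one_{\{\nu_m>n\}}\Big]
\]
exists and equals \eqref{dn}, with $V^j(x)=\Prob(\mathcal X[x,\infty)\ge j)$. As $n\to\infty$,
\[
d_n=\frac1n-\frac{1+o(1)}{n\ln n}.
\]
\end{theorem}

Some assumption like (H3) is needed. For example, if children are always born in coinciding pairs, then $d_n=0$ for all odd $n$. We do not treat lattice walks.

We deduce Theorem \ref{gaps} from a description of the leading edges of the components $v^j$.

\begin{theorem}\label{amplitudes}
Assume (H1)--(H3). The amplitudes
\[
\alpha_j=\lim_{m\to\infty}\int_0^\infty xe^xv^j_m(x)\,dx,\qquad j\ge1,
\]
exist and are positive. They determine the gaps through
\begin{equation}\label{gf}
\sum_{n\ge1}d_ns^n=-\ln(1-s)-\ln\sum_{j\ge0}\frac{\alpha_{j+1}}{\alpha_1}s^j,\qquad0\le s<1 .
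\end{equation}
Moreover, $j\alpha_j\to1$ as $j\to\infty$, and $0\le\alpha_j-\alpha_{j+1}\le Cj^{-1-\gamma}$ for some $\gamma\in(0,1]$.
\end{theorem}

For the system \eqref{system} itself, the gaps have an exact structure that holds for every $n$.

\begin{theorem}\label{binary}
For binary BBM there is a measurable function $\varphi:(0,\infty)\to[0,1]$ such that
\[
d_n=\int_0^\infty\frac{\varphi(r)}{(1+r)^{n+1}}\,dr,\qquad \frac1n-d_n=\int_0^\infty\frac{1-\varphi(r)}{(1+r)^{n+1}}\,dr,\qquad n\ge1 .
\]
Both sequences are positive and completely monotone. In particular, every mean gap is strictly smaller than its Poisson counterpart.
\end{theorem}

We use a Dirichlet approximation and matching, as in Stavrianidi's study \cite{Stav} of a finite cascade of Fisher--KPP equations, which builds on \cite{HNRR,NRR}. In that work the nonlinearity is replaced by a Dirichlet condition in a logarithmic frame, and each component is assigned an amplitude, given by a first moment. One computes how the amplitude changes along the cascade, and matching with the traveling wave converts the amplitudes into front positions.

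The coupling in \cite{Stav} is linear, and it separates consecutive fronts by $\ln t$. In \eqref{system} the coupling is quadratic, so the separation stays bounded and is determined entirely by the amplitudes. Since we need these far down the cascade, we treat all components at once through a generating function. We also replace the spectral analysis of \cite{Stav} by $L^1$ estimates, which apply to general step distributions.

\subsection{Connections with related work on the extremal process}

Brunet and Derrida \cite{BD09} observed that $\sum_nd_ns^n$ is the delay of the Fisher--KPP front started from $(1-s)\one_{\{x\le0\}}$, and they obtained \eqref{prediction} from the behavior of this delay as $s\to1$. For binary BBM, Mytnik, Roquejoffre and Ryzhik \cite{MRR} proved a precise expansion of the delay. They deduced $1$-stable fluctuations for the number of particles far behind the tip. Earlier, Cortines, Hartung and Louidor \cite{CHL} had shown that this number grows like $xe^x$ at distance $x$, and had found the exponential decay rate of the tail of the first gap. The sharp form of that tail is given in \cite{BBGMRR}.

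The results of \cite{MRR} and \cite{CHL} are the closest to ours. They concern BBM, and they control averages of the gaps over many indices. A single $d_n$ is not determined by such averages, and in \eqref{prediction} it is needed to relative precision $o(1/\ln n)$. We know of no earlier proof of \eqref{prediction}, even for binary BBM. In that case Proposition \ref{small} below follows, apart from its rate, from \cite{MRR}. Our argument for it is different and covers all walks satisfying (H1)--(H3). As a by-product, Theorem \ref{amplitudes} and the weak law of large numbers extend the growth law of \cite{CHL} to these walks: $\mathcal X[-x,\infty)/(xe^x)\to Z/\alpha_1$ in probability as $x\to\infty$.

Two further ideas are borrowed. The Laplace transform identity in Section \ref{matching} is a discrete form of a relation of Berestycki, Brunet and Derrida \cite{BBD}. Section \ref{spacing} treats $(d_n)$ as a harmonic renewal sequence \cite{GOT} with infinite mean, using Banach algebra arguments in the spirit of \cite{CNW}.

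\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{connection} expresses $d_n$ through the clusters of $\mathcal X$. Section \ref{heuristics} gives the heuristics. Theorem \ref{amplitudes} is proved in Section \ref{longtime}, and Theorems \ref{gaps} and \ref{binary} in Section \ref{spacing}. The positive constants $c,C$ may change from line to line. Unless we indicate otherwise, they depend only on the law of $\Xi$.

\section{Connection with the extremal process}\label{connection}

For $\phi:\R\to[0,1]$, consider the McKean functional
\[
u_m(x)=1-\E\prod_{j\le\nu_m}\big(1-\phi(x-X_m^{(j)})\big).
\]
Conditioning on the first generation gives
\begin{equation}\label{recursion}
u_0=\phi,\qquad u_{m+1}=Q[u_m],\qquad Q[u](x)=1-\E\prod_{i}\big(1-u(x-\xi_i)\big).
\end{equation}
For $\phi=\eps\one_{\{x\le0\}}$ and $s=1-\eps\in[0,1)$ we have
\begin{equation}\label{sum}
u_m(x)=1-\E s^{N_m(x)}=(1-s)\sum_{j\ge1}s^{j-1}v^j_m(x).
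\end{equation}
Expanding \eqref{recursion} in powers of $s$ yields a triangular recursion for the $v^j_m$. For binary BBM, the same expansion of $u_t=u_{xx}+u(1-u)$ gives \eqref{system}.

The clusters $\zeta_i+\mathcal C_i$ form a Poisson process of point measures $\mu$, with intensity
\[
\nn(\cdot)=\int_\R e^{-\zeta}\,\Prob(\zeta+\mathcal C\in\cdot)\,d\zeta .
\]
Since $\nn(\mu[0,\infty)\ge1)=1$, the numbers $p_k=\nn(\mu[0,\infty)=k)$, $k\ge1$, form a probability distribution. By translation,
\begin{equation}\label{scaling}
\nn\big(\mu[x,\infty)=k\big)=e^{-x}p_k .
\end{equation}
We set
\[
T_k=\sum_{j>k}p_j,\qquad p(s)=\sum_{k\ge1}p_ks^k,\qquad T(s)=\sum_{k\ge0}T_ks^k=\frac{1-p(s)}{1-s},
\]
and
\[
I[\phi]=\int\Big(1-\prod_{y\in\mu}\big(1-\phi(-y)\big)\Big)\,\nn(d\mu).
\]
By \eqref{scaling},
\begin{equation}\label{Istep}
I\big[\eps\one_{\{x\le L\}}\big]=\eps e^L\,T(1-\eps).
\end{equation}

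Suppose that $\phi$ is nonincreasing and vanishes on a right half-line. The process $\mathcal X$ has no fixed atoms, and \eqref{tail} controls the particles far to the right. Theorem \ref{known} therefore gives, for every $x$,
\begin{equation}\label{wave}
u_m\big(x-\tfrac32\ln m\big)\to1-\E\exp\big(-I[\phi]Ze^{-x}\big)=U\big(x-\ln I[\phi]\big),
\end{equation}
where $U(x)=1-\E\exp(-Ze^{-x})$ is the traveling wave. For the same reason, $N_m(x-\frac32\ln m)$ converges in law to $\mathcal X[x,\infty)$.

\begin{lemma}\label{meangap}
The limit defining $d_n$ exists and equals \eqref{dn}. Moreover,
\begin{equation}\label{gfT}
\sum_{n\ge1}d_ns^n=-\ln\big(1-p(s)\big)=-\ln(1-s)-\ln T(s),\qquad 0\le s<1 .
\end{equation}
\end{lemma}

\begin{proof}
The mean gap in generation $m$ equals
\[
\int_\R\Prob\big(N_m(x-\tfrac32\ln m)=n,\ \nu_m>n\big)\,dx .
\]
Since $\nu_m\to\infty$, the integrand converges to $V^n(x)-V^{n+1}(x)$. For $x\ge0$ it is dominated by \eqref{tail}. We show that for $x=-R<0$ it is at most $C_ne^{-cR}$.

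Choose $K$ with $\E\sum_ie^{-\delta\xi_i}\le e^{\delta K/2}$. If $R'\ge Kj$, then generation $j$ has a particle below $-R'$ with probability at most $e^{-\delta R'/2}$. This settles the case $R\ge Km$. If $R<Km$, let $j=\lfloor R/(2K)\rfloor\le m/2$. In each generation the population increases with probability at least $\Prob(\nu\ge2)$, and it never decreases. So, outside an event of probability $Ce^{-cR}$, generation $j$ has at least $cj$ particles, all lying in $[-R/2,\infty)$. If $R$ is large, then by tightness each of them has, independently and with probability at least $1/2$, a descendant in generation $m$ above $-\frac32\ln m-R$. At most $n$ of them do so with probability at most $C_ne^{-cR}$, as required.

Given $Z$, the variable $\mathcal X[x,\infty)$ is a sum of independent variables of law $(p_k)$, whose number is Poisson with mean $\lambda=Ze^{-x}$. Hence
\[
d_n=\sum_{j\ge1}p^{*j}(n)\int_0^\infty e^{-\lambda}\frac{\lambda^j}{j!}\,\frac{d\lambda}{\lambda}=\sum_{j\ge1}\frac{p^{*j}(n)}{j},
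\]
which is \eqref{gfT}.
\end{proof}

\section{PDE heuristics}\label{heuristics}

This section is informal and is not used in the proofs. For binary BBM, the function $z(t,x)=e^xu(t,x+2t)$ solves
\[
z_t=z_{xx}-e^{-x}z^2 .
\]
The last term acts like a Dirichlet condition placed within a logarithmic distance of the origin. The Dirichlet problem conserves the first moment $a=\int xz\,dx$, and its solutions behave like a multiple of $a\,x\,t^{-3/2}e^{-x^2/4t}$. Matching this with the tail of the wave puts the front at $-\frac32\ln t+\ln a+\text{const}$.

Translate the datum $\eps\one_{\{x\le0\}}$ to the right by $L=\ln(1/\eps)$. Then $z(0,\cdot)$ is a unit mass at distance about $L$ from the boundary, so $a\approx L$. In view of \eqref{sum}, this reads
\[
\sum_{j\ge0}\alpha_{j+1}s^j\approx\ln\frac1{1-s}.
\]
It suggests that $\alpha_j\approx1/j$. The last term in \eqref{gf} is then close to $-\ln\ln\frac1{1-s}$, whose coefficients behave like $-1/(n\ln n)$.

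There are two obstacles. First, the boundary is located only up to an error $O(\ln L)$, whereas we need the change in $a$ between $L$ and $L+1$ up to $o(1)$. We will compare the two solutions directly. Their difference has zero mass, so most of it cancels before it reaches the boundary. Second, the behavior of a power series for real $s$ controls only averages of its coefficients. To recover a single coefficient, we will prove that $\alpha_j$ varies regularly from one index to the next.

\section{Long-time asymptotics of the leading edges}\label{longtime}

\subsection{The amplitudes of the cascade}

We call $\phi:\R\to[0,1]$ \emph{admissible} if it is nonincreasing and $z_0=e^x\phi$ satisfies $z_0\le1$ and $\int|x|z_0\,dx<\infty$. We write $z_m=e^xu_m$, where $u_m$ solves \eqref{recursion}. Theorem \ref{amplitudes} rests on three propositions.

\begin{proposition}\label{match}
There is a constant $\kappa\in(0,\infty)$ such that, for every admissible $\phi$,
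\[
a[\phi]:=\lim_{m\to\infty}\int_\R xz_m\,dx=\lim_{m\to\infty}\int_0^\infty xz_m\,dx=\kappa I[\phi].
\]
\end{proposition}

\begin{proposition}\label{small}
Let $A(L)=\kappa T(1-e^{-L})$. As $L\to\infty$, uniformly for $h\in[0,1]$,
\[
A(L+h)-A(L)=h+O\big(L^{-1/2}\ln L\big).
\]
\end{proposition}

\begin{proposition}\label{local}
We have $p_1>0$, and $p_k\le Ck^{-1-\gamma}$ for some $\gamma\in(0,1]$.
\end{proposition}

We first deduce the theorem, and then prove the propositions in order.

\begin{proof}[Proof of Theorem \ref{amplitudes}]
By \eqref{sum}, \eqref{Istep} and Proposition \ref{match},
\[
\sum_{j\ge1}s^{j-1}\int_0^\infty xe^xv^j_m\,dx\to\kappa T(s),\qquad0\le s<1 .
\]
The coefficients are nonnegative, so they converge too. Thus $\alpha_j=\kappa T_{j-1}$ and $\alpha_1=\kappa$, and \eqref{gf} is \eqref{gfT}.

Let $H(\tau)=\kappa T(e^{-\tau})$. For fixed $\lambda\in(1,2]$, Proposition \ref{small} gives $H(\tau)-H(\lambda\tau)\to\ln\lambda$ as $\tau\downarrow0$. Since $H$ is decreasing and convex,
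\[
(\lambda-1)\tau|H'(\lambda\tau)|\le H(\tau)-H(\lambda\tau)\le(\lambda-1)\tau|H'(\tau)|.
\]
Letting $\lambda\downarrow1$, we find $\tau|H'(\tau)|\to1$, that is, $\sum_k\kappa kT_ke^{-k\tau}\sim1/\tau$. Karamata's Tauberian theorem \cite{BGT} gives $\sum_{k\le n}\kappa kT_k\sim n$. Hence $\sum_{n<k\le\lambda n}\kappa kT_k\sim(\lambda-1)n$. As $T_k$ is nonincreasing, letting $\lambda\downarrow1$ yields
\begin{equation}\label{Tk}
\kappa\,kT_k\to1 .
\end{equation}
In particular every $\alpha_j$ is positive, and $j\alpha_j\to1$. Finally, $\alpha_j-\alpha_{j+1}=\kappa p_j$ is bounded by Proposition \ref{local}.
\end{proof}

The derivation of \eqref{Tk} did not use Proposition \ref{local}, so we may use \eqref{Tk} in its proof.

\subsection{The linearized Dirichlet problem}

Let $(S_m)$ be the random walk with $S_0=0$ and step law defined by $\E g(S_1)=\E\sum_ie^{\xi_i}g(\xi_i)$. Its steps are centered, have a density, and have exponential moments near $0$. We denote their variance by $\sigma^2$. In the variable $z$, the linearization of \eqref{recursion} is the operator
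\[
Pz(x)=\E\,z(x-S_1),
\]
which preserves both $\int z\,dx$ and $\int xz\,dx$. We will use the ballot estimate \cite{Kozlov}
\begin{equation}\label{ballot}
\Prob\big(\min_{j\le m}S_j\ge-y\big)\le C(1+y)m^{-1/2},\qquad y\ge0,\ m\ge1,
\end{equation}
and the following standard consequence of (H3).

\begin{lemma}\label{walk}
Let $\rho_m$ be the density of $S_m$. There is $j_0$ such that $\rho_{j_0}\ge c$ on $[-1,1]$. Moreover, $\|\rho_m(\cdot-h)-\rho_m\|_1\le Cm^{-1/2}$ for $h\in[0,1]$.
\end{lemma}

\begin{proof}
The step law charges both half-lines, and the convolution of two bounded integrable functions is continuous. So $\rho_2$ dominates a continuous nonnegative function that is positive on open intervals $J_+\subset(0,\infty)$ and $J_-\subset(-\infty,0)$. For suitable large integers $n_\pm$, the interval $n_+J_++n_-J_-$ contains $[-1,1]$. We take $j_0=2(n_++n_-)$.

Consequently each block of $j_0$ steps is, with a fixed positive probability, uniform on $[-1,1]$. A sum of $n\ge1$ such uniform variables has a unimodal density bounded by $Cn^{-1/2}$. Shifting it by $h$ changes it by at most $Cn^{-1/2}$ in $L^1$. It remains to average over the binomial number $n$ of uniform blocks.
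\end{proof}

Since $Q[u](x)\le\E\sum_iu(x-\xi_i)$, for admissible data we have
\begin{equation}\label{apriori}
z_{m+1}\le Pz_m,\qquad0\le z_m\le\min(1,e^x).
\end{equation}
In particular each $u_m$ is again admissible. The bound $z_m\le e^x$ serves as an approximate Dirichlet condition.

\begin{lemma}\label{decay}
If $\phi$ is admissible, $L\ge2$ and $\int|x|z_0\,dx\le L$, then $\|z_m\|_1\le CLm^{-1/3}$ for $m\ge1$.
\end{lemma}

\begin{proof}
Let $R=2\ln(m+1)$. At each time $j\le m$, the mass of $z_j$ in $(-\infty,-R)$ is at most $e^{-R}$. We compare $z_j$ with the solution of the linear recursion killed below $-R$. By \eqref{apriori},
\[
\|z_m\|_1\le\int_{-R}^\infty z_0(x)\,\Prob\big(x+\min_{j\le m}S_j\ge-R\big)\,dx+(m+1)e^{-R}.
\]
Since $\|z_0\|_1\le2+L$, the estimate \eqref{ballot} bounds the right side by $CLm^{-1/2}\ln(m+1)$.
\end{proof}

Now let $\phi,\tilde\phi$ be admissible. Set $w_m=z_m-\tilde z_m$ and $\bar u_m=\max(u_m,\tilde u_m)$, and define the absorption term $k_m$ by
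\begin{equation}\label{wequation}
w_{m+1}=Pw_m-k_m .
\end{equation}

\begin{lemma}\label{absorption}
We have $\|w_{m+1}\|_1+\|k_m\|_1\le\|w_m\|_1$, and
\begin{equation}\label{kbound}
|k_m(x)|\le e^x\,\E\sum_{i\ne j}\bar u_m(x-\xi_i)\,\bar u_m(x-\xi_j)\le Ce^{-|x|/2}.
\end{equation}
\end{lemma}

\begin{proof}
Telescoping the difference of the two products in \eqref{recursion} gives
\[
w_{m+1}(x)=\E\sum_ie^{\xi_i}w_m(x-\xi_i)\,\Pi_i,\qquad
\Pi_i=\prod_{j<i}\big(1-u_m(x-\xi_j)\big)\prod_{j>i}\big(1-\tilde u_m(x-\xi_j)\big).
\]
The term $k_m$ is the same expression with $1-\Pi_i$ in place of $\Pi_i$. Since $0\le\Pi_i\le1$, we get $|w_{m+1}|+|k_m|\le P|w_m|$, which proves the first claim. The first inequality in \eqref{kbound} follows from $|u_m-\tilde u_m|\le\bar u_m$ and $1-\Pi_i\le\sum_{j\ne i}\bar u_m(x-\xi_j)$. For the second we use (H2), with $\bar u_m\le1$ when $x\le0$, and with $\bar u_m(y)\le\min(1,e^{-y})\le e^{-3y/4}$ when $x>0$.
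\end{proof}

The absorption therefore takes place near the origin, where it has little effect on the first moment.

\begin{lemma}\label{moment}
For admissible $\phi$, the first two limits in Proposition \ref{match} exist and agree. If $L\ge2$ bounds both $\int|x|z_0\,dx$ and $\int|x|\tilde z_0\,dx$, then
\begin{equation}\label{stability}
\Big|a[\phi]-a[\tilde\phi]-\int xw_0\,dx\Big|\le C\ln L\sum_{m\ge0}\|k_m\|_1+\frac CL .
\end{equation}
Moreover, for every $m_0\ge0$,
\begin{equation}\label{total}
\sum_{m\ge0}\|k_m\|_1\le\|P^{m_0}w_0\|_1+2\sum_{m<m_0}\|k_m\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{wequation}, $\int xw_m=\int xw_0-\sum_{j<m}\int xk_j$. By \eqref{kbound}, for any $R\ge0$,
\[
\int|x||k_j|\,dx\le R\|k_j\|_1+Ce^{-R/3}.
\]
For $M\le j<2M$ we take $R=6\ln(2M)$. Lemmas \ref{absorption} and \ref{decay} then give
\[
\sum_{M\le j<2M}\int|x||k_j|\,dx\le6\ln(2M)\|w_M\|_1+\frac CM\le CLM^{-1/4}.
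\]
Summing over dyadic blocks, the times $j\ge M_0=\lceil L^8\rceil$ contribute at most $C/L$. For $j<M_0$ we take $R=6\ln(2M_0)$, and these times contribute at most $C\ln L\sum_j\|k_j\|_1+C/M_0$. The case $\tilde\phi=0$ shows that $\int xz_m$ converges, and the general case gives \eqref{stability}. The two limits agree because $\int_{-\infty}^0|x|z_m\le R\|z_m\|_1+(1+R)e^{-R}$ for every $R\ge0$.

Finally, $\sum_{m\ge m_0}\|k_m\|_1\le\|w_{m_0}\|_1$ by Lemma \ref{absorption}, and $\|w_{m_0}-P^{m_0}w_0\|_1\le\sum_{m<m_0}\|k_m\|_1$ by \eqref{wequation}. This proves \eqref{total}.
\end{proof}

\subsection{Matching with the traveling wave}\label{matching}

\begin{proof}[Proof of Proposition \ref{match}]
Assume first that $\phi$ vanishes on a right half-line. In this part of the proof, constants may depend on $\phi$. For $\tilde\phi=0$, the absorption term is $f_m=e^xG[u_m]$, where
\[
G[u](x)=\E\Big[\sum_iu(x-\xi_i)-1+\prod_i\big(1-u(x-\xi_i)\big)\Big]\ge0 .
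\]
By \eqref{tail}, $u_m(x-\frac32\ln m)\le\min(1,Ce^{-3x/4})$. As in \eqref{kbound}, it follows that
\begin{equation}\label{fbound}
m^{3/2}f_m\big(x-\tfrac32\ln m\big)\le Ce^{-|x|/2},\qquad m\ge1 .
\end{equation}
Using \eqref{wave} and dominated convergence, we obtain
\begin{equation}\label{flux}
m^{3/2}\int f_m\,dx\to\kappa_0I[\phi],\qquad\kappa_0=\int e^xG[U](x)\,dx .
\end{equation}
The constant $\kappa_0$ is finite because \eqref{tail} gives $U(x)\le\min(1,Ce^{-3x/4})$. It is positive because $U>0$ and $\Prob(\nu\ge2)>0$.

Write $\hat g(\lambda)=\int e^{-\lambda x}g\,dx$ and $\psi(\lambda)=\E e^{-\lambda S_1}$, so that $\hat z_{m+1}=\psi\hat z_m-\hat f_m$. For $0<\lambda\le\frac14$ we have $\psi(\lambda)>1$, and $\hat z_m(\lambda)$ is bounded in $m$ by \eqref{apriori}. For $\lambda=0$ we have $\hat z_m(0)\to0$ by Lemma \ref{decay}. In both cases,
\[
\hat z_0(\lambda)=\sum_{m\ge0}\psi(\lambda)^{-m-1}\hat f_m(\lambda).
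\]
We subtract the identity at $\lambda=0$ and divide by $\lambda$:
\[
\frac{\hat z_0(\lambda)-\hat z_0(0)}\lambda=\sum_m\psi(\lambda)^{-m-1}\,\frac{\hat f_m(\lambda)-\hat f_m(0)}\lambda-\sum_m\frac{1-\psi(\lambda)^{-m-1}}\lambda\,\hat f_m(0).
\]
Let $\lambda\downarrow0$. The left side tends to $-\int xz_0$. By \eqref{fbound}, the terms of the first sum are $O(m^{-9/8}\ln m)$ uniformly in $\lambda$, so this sum tends to $-\sum_m\int xf_m$. Since $\psi(\lambda)=1+\sigma^2\lambda^2/2+O(\lambda^3)$, it follows from \eqref{flux} that the second sum tends to
\[
\kappa_0I[\phi]\int_0^\infty\big(1-e^{-\sigma^2t/2}\big)t^{-3/2}\,dt=\sqrt{2\pi}\,\sigma\kappa_0\,I[\phi].
\]
Therefore $a[\phi]=\int xz_0-\sum_m\int xf_m=\kappa I[\phi]$, with $\kappa=\sqrt{2\pi}\,\sigma\kappa_0$.

For a general admissible $\phi$, let $\tilde\phi=\phi\one_{\{x\le R\}}$. As $R\to\infty$, $I[\tilde\phi]\to I[\phi]$ by monotone convergence, and $\int(1+|x|)|w_0|\to0$. Hence \eqref{stability}, together with \eqref{total} for $m_0=0$, gives $\limsup_R|a[\phi]-a[\tilde\phi]|\le C/L$ for every large $L$. So $a[\tilde\phi]\to a[\phi]$, and the proof is complete.
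\end{proof}

\subsection{Small initial data}

\begin{proof}[Proof of Proposition \ref{small}]
Take
\[
\phi=e^{-L-h}\one_{\{x\le L+h\}},\qquad\tilde\phi=e^{-L}\one_{\{x\le L\}}.
\]
By \eqref{Istep} and Proposition \ref{match}, $a[\phi]=A(L+h)$ and $a[\tilde\phi]=A(L)$. The function $\tilde z_0=e^{x-L}\one_{\{x\le L\}}$ has mass $1$, and $z_0=\tilde z_0(\cdot-h)$. Thus $\int xw_0=h$, and both first absolute moments are at most $L+2$.

Let $m_0=\lfloor L/(2\ln\E\nu)\rfloor$. For $m\le m_0$ we have $\bar u_m\le e^{-L}(\E\nu)^m\le e^{-L/2}$. Then \eqref{kbound} gives $|k_m(x)|\le C\min(e^{x-L},e^{-x/2})$, so that $\|k_m\|_1\le Ce^{-L/3}$. By Lemma \ref{walk},
\[
\|P^{m_0}w_0\|_1\le\|\rho_{m_0}(\cdot-h)-\rho_{m_0}\|_1\le CL^{-1/2}.
\]
Now \eqref{total} shows that $\sum_m\|k_m\|_1\le CL^{-1/2}$, and \eqref{stability} gives the claim.
\end{proof}

\subsection{Regularity along the cascade}

We will use the Kolmogorov--Rogozin inequality \cite{Rogozin}: for independent integer-valued random variables $Y_1,\dots,Y_n$,
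\begin{equation}\label{KR}
\sup_k\Prob\Big(\sum_jY_j=k\Big)\le C\Big(\sum_j\big(1-\sup_k\Prob(Y_j=k)\big)\Big)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{local}]
\emph{Step 1: Invariance.} Fix $r\ge1$. Starting from a cluster $\mu$, let every atom run an independent branching random walk for $r$ generations. Let $N^y$ be the number of descendants of the atom $y$ in $[0,\infty)$; it has the law of $N_r(-y)$. Put $N=\sum_{y\in\mu}N^y$, and let $\NN$ be the measure obtained by integrating this conditional law against $\nn(d\mu)$.

Take $\phi=(1-s)\one_{\{x\le0\}}$. By definition $a[u_r]=a[\phi]$, so Proposition \ref{match} gives $I[u_r]=I[\phi]$. This says that $\int(1-s^N)\,d\NN=1-p(s)$ for $s\in[0,1)$. Hence $N<\infty$ almost everywhere, and
\begin{equation}\label{invariance}
p_k=\NN(N=k),\qquad k\ge1 .
\end{equation}

\emph{Step 2: Positivity of $p_1$.} By (H3), the nonincreasing function $x\mapsto\E N_1(x)$ is continuous. So $J=\{x:\frac14\le\E N_1(x)\le\frac12\}$ is a compact interval of positive length. For $x\ge\min J$ we have $\Prob(N_1(x)=0)\ge\frac12$. Because the points of $\Xi$ are distinct, the set
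\[
B=\{x\ge\min J:\ \Prob(N_1(x)=1)>0\}
\]
has positive Lebesgue measure. The event $\{-\max\mu\in B\}$ therefore has positive $\nn$-measure.

Take $r=1$. For almost every $\mu$, the finiteness of $N$ and the Borel--Cantelli lemma give $\sum_y\Prob(N^y\ge1)<\infty$. If also $-\max\mu\in B$, then with positive probability one highest atom has $N^y=1$ and all other atoms have $N^y=0$. By \eqref{invariance}, $p_1>0$.

\emph{Step 3: Atoms near the origin.} Let $r=j_0n+1$ be large, with $j_0$ as in Lemma \ref{walk}, and let $\beta=1/(4j_0)$. We claim that
\begin{equation}\label{spread}
1-\sup_k\Prob\big(N_r(x)=k\big)\ge e^{-Cr},\qquad|x|\le\beta r .
\end{equation}
For $x'\in J$ we have $\Prob(N_1(x')=0)\ge\frac12$, and $\Prob(N_1(x')\ge1)\ge1/(16\,\E\nu^2)$ by the Cauchy--Schwarz inequality. Thus $\sup_k\Prob(N_1(x')=k)\le1-c$. Conditioning on generation $r-1$, we see that the left side of \eqref{spread} is at least $c\,\Prob(Y\ge1)$, where $Y$ counts the particles of generation $r-1$ in $x-J$.

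By Lemma \ref{walk} and induction on $n$, $\rho_{j_0n}\ge(c/2)^n$ on $[-n/2,n/2]$. This interval contains $x-J$ when $r$ is large. Hence
\[
\E Y=\E\big[e^{-S_{r-1}};\,S_{r-1}\in x-J\big]\ge e^{-Cr}.
\]
Since $\E Y^2\le\E\nu_r^2\le e^{Cr}$, the Cauchy--Schwarz inequality gives \eqref{spread}.

\emph{Step 4: Atoms far from the origin.} Write $N=N_{\rm in}+N_{\rm out}$, according to whether $|y|\le\beta r$ or not. For small $\eta>0$,
\[
\E N_r(-y)\le e^{(1\pm\eta)y}\big(\E e^{\pm\eta S_1}\big)^r\le e^{y\pm\eta y+C\eta^2r}.
\]
We fix $\eta$ with $C\eta\le\beta/2$ and choose the sign opposite to that of $y$. This gives $\E N_r(-y)\le e^{y-\eta|y|/2}$ for $|y|>\beta r$. Therefore
\[
\E[N_{\rm out}\mid\mu]\le C\sum_{l\in\mathbb Z,\ |l|\ge\beta r-1}e^{l-\eta|l|/2}\,\mu[l,\infty).
\]
By \eqref{scaling} and \eqref{Tk}, for $t>0$,
\[
\int\min\big(1,t\mu[l,\infty)\big)\,\nn(d\mu)\le Ce^{-l}\,t\ln(2+1/t).
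\]
We combine these two bounds, using Markov's inequality and the subadditivity of $\min(1,\cdot)$. For $k\ge2$ we find
\begin{equation}\label{outer}
\NN(N_{\rm out}\ge k/2)\le\frac Ck\sum_{|l|\ge\beta r-1}e^{-\eta|l|/2}\big(\ln k+|l|\big)\le\frac{C\ln k}k\,e^{-\eta\beta r/4}.
\end{equation}

\emph{Step 5: Conclusion.} Let $n_0=\mu[-\beta r,\beta r]$ and $K=k^{9/10}$. By \eqref{scaling} and \eqref{Tk}, $\nn(n_0>t)\le Ce^{\beta r}/t$ for all $t>0$. Since $\E[N_{\rm in}^2\mid\mu]\le n_0^2\,\E\nu_r^2$,
\[
\NN(N_{\rm in}\ge k/2,\ n_0\le K)\le\frac{e^{Cr}}{k^2}\int_0^K2t\,\nn(n_0>t)\,dt\le e^{Cr}k^{-11/10}.
\]
If $n_0>K$, then \eqref{KR} and \eqref{spread} give $\Prob(N=k\mid\mu)\le e^{Cr}K^{-1/2}$. Hence
\[
\NN(N=k,\ n_0>K)\le e^{Cr}K^{-3/2}\le e^{Cr}k^{-11/10}.
\]
Together with \eqref{invariance} and \eqref{outer}, this shows that
\[
p_k\le\frac{C\ln k}k\,e^{-\eta\beta r/4}+e^{Cr}k^{-11/10}.
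\]
Choosing $r\equiv1\pmod{j_0}$ with $r=(\ln k)/(20C)+O(1)$ completes the proof.
\end{proof}

\section{The distance between consecutive fronts}\label{spacing}

\subsection{Proof of Theorem \ref{gaps}}

We must extract a single coefficient of $\ln T(s)$. Write $1/T(s)=\sum_{j\ge0}q_js^j$. The following estimate is proved in the next subsection.

\begin{lemma}\label{wiener}
For every $M\ge2$, we have $\sum_{M\le j<2M}|q_j|\le C/(\ln M)^2$.
\end{lemma}

In particular $\sum_j|q_j|<\infty$, and $\sum_{j\ge M}|q_j|\le C/\ln M$. The lemma also gives
\[
\Big|\sum_{j\le n}q_j-\frac1{T(1-1/n)}\Big|\le\sum_{j\le n}\frac jn|q_j|+\sum_{j>n}e^{-j/n}|q_j|\le\frac C{(\ln n)^2}.
\]
By \eqref{Tk}, $T(1-1/n)\sim\kappa^{-1}\ln n$. Therefore
\begin{equation}\label{renewal}
\sum_{j\le n}q_j\sim\frac\kappa{\ln n},
\end{equation}
in agreement with Erickson's strong renewal theorem \cite{Erickson}.

Set $g_k=kT_k$, so that $g_k\to1/\kappa$ and $sT'(s)=\sum_kg_ks^k$. We differentiate \eqref{gfT}, multiply by $s$, and compare the coefficients of $s^n$:
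\begin{equation}\label{coefficient}
1-nd_n=\sum_{j=0}^nq_jg_{n-j}=g_n\sum_{j=0}^nq_j+\sum_{j=0}^nq_j(g_{n-j}-g_n).
\end{equation}
By \eqref{renewal}, the first term on the right is $(1+o(1))/\ln n$. We split the second into three ranges.
\begin{enumerate}
\item For $j\le n^{\gamma/2}$ we use Proposition \ref{local}, which gives $|g_k-g_{k-1}|\le T_{k-1}+kp_k\le Ck^{-\gamma}$. Thus $|g_{n-j}-g_n|\le Cn^{-\gamma/2}$, and this range contributes $O(n^{-\gamma/2})$.
\item For $n^{\gamma/2}<j\le n/2$, we have $g_{n-j}-g_n=o(1)$ uniformly in $j$, and the sum of the $|q_j|$ is $O(1/\ln n)$. This range contributes $o(1/\ln n)$.
\item For $n/2<j\le n$, the $g_k$ are bounded, so this range contributes $O((\ln n)^{-2})$.
\end{enumerate}
Hence $1-nd_n=(1+o(1))/\ln n$. Together with Lemma \ref{meangap}, this proves Theorem \ref{gaps}.\qed

\subsection{Proof of Lemma \ref{wiener}}

For $l\ge2$ let $K=2^l$ and $b_l=\sum_{k<K}T_k$. By \eqref{Tk}, $cl\le b_l\le Cl$ and $0\le b_{l+1}-b_l\le C$. For $|s|\le1$ and $s\ne1$, summation by parts gives
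\begin{equation}\label{parts}
T(s)-b_l=\sum_{k<K}T_k(s^k-1)+\frac1{1-s}\Big(T_Ks^K-\sum_{k>K}p_ks^k\Big).
\end{equation}
The right side is bounded when $K$ is comparable to $1/|1-s|$. So $|T(s)|\to\infty$ as $s\to1$ in the closed unit disc. Elsewhere in the closed disc $T$ does not vanish, because $\operatorname{Re}(1-p(s))\ge p_1(1-\operatorname{Re}s)>0$. Thus $F=1/T$ is continuous on the closed disc, and the $q_j$ are its Fourier coefficients on the circle $s=e^{\mathrm i\theta}$, $|\theta|\le\pi$.

For a function $f$ on the circle with Fourier coefficients $c_j(f)$, define the submultiplicative norm
\[
\|f\|_{(l)}=\sum_{j\in\mathbb Z}\big(1+2^{-l}|j|\big)^{1/2}|c_j(f)|.
\]
Suppose that $f$ is smooth, is supported in $|\theta|\le2^{2-l}$, and satisfies $|f^{(i)}|\le D2^{il}$ for $i=0,1,2$. Then $|c_j(f)|\le CD2^{-l}(1+2^{-l}|j|)^{-2}$, and so
\begin{equation}\label{bump}
\|f\|_{(l)}\le CD .
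\end{equation}

Fix a smooth function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
\[
\chi_l(\theta)=\chi(2^l\theta),\qquad\omega_l=\chi_l-\chi_{l+1},\qquad\tilde\omega_l=\chi_{l-1}-\chi_{l+2}.
\]
Then $\tilde\omega_l=1$ on the support of $\omega_l$, and $\tilde\omega_l$ is supported where $|\theta|$ is comparable to $1/K$. By \eqref{bump},
\[
\|\tilde\omega_l\,(s^k-1)\|_{(l)}\le\frac{Ck}K\quad\text{for }k<K,\qquad\Big\|\frac{\tilde\omega_l}{1-s}\Big\|_{(l)}\le CK .
\]
Since $T_k\le C/k$, we also have $\sum_{k<K}kT_k\le CK$ and
\[
\Big\|T_Ks^K-\sum_{k>K}p_ks^k\Big\|_{(l)}\le\sqrt2\,T_K+\sum_{k>K}p_k(1+k/K)^{1/2}\le\frac CK .
\]
It follows from \eqref{parts} that $E_l=\tilde\omega_l(T-b_l)$ satisfies $\|E_l\|_{(l)}\le C$. Choose $l_0$ so that $b_l\ge2\|E_l\|_{(l)}$ for all $l\ge l_0$. For such $l$,
\[
\omega_l\Big(F-\frac1{b_l}\Big)=\omega_l\sum_{n\ge1}\frac{(-E_l)^n}{b_l^{\,n+1}},\qquad\text{so that}\qquad\Big\|\omega_l\Big(F-\frac1{b_l}\Big)\Big\|_{(l)}\le\frac C{l^2}.
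\]

We now decompose $F=f+\sum_{l\ge l_0}f_l$, where
\[
f=(1-\chi_{l_0})F+\frac{\chi_{l_0}}{b_{l_0}},\qquad
f_l=\omega_l\Big(F-\frac1{b_l}\Big)+\chi_{l+1}\Big(\frac1{b_{l+1}}-\frac1{b_l}\Big).
\]
Each $f_l$ is supported in $|\theta|\le2^{1-l}$ and satisfies $\|f_l\|_{(l)}\le C/l^2$. In particular the series converges uniformly, and $|c_j(f_l)|\le C2^{-l}/l^2$. Therefore
\[
\sum_{l\ge l_0}\ \sum_{M\le j<2M}|c_j(f_l)|\le\sum_{l\ge l_0}\frac C{l^2}\min\Big\{\Big(\frac{2^l}M\Big)^{1/2},\ \frac M{2^l}\Big\}\le\frac C{(\ln M)^2}.
\]

It remains to treat $f$. By Proposition \ref{local} and \eqref{Tk}, $\sum_kk^2p_k^2\le C\sum_kk^{1-\gamma}p_k<\infty$. So $p(e^{\mathrm i\theta})$ belongs to the Sobolev space $H^1$ of the circle. Since $F=(1-s)/(1-p(s))$, and the denominator does not vanish on the support of $1-\chi_{l_0}$, we have $f\in H^1$ as well. The Cauchy--Schwarz inequality gives $\sum_{j\ge M}|c_j(f)|\le CM^{-1/2}$, and the lemma follows.\qed

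\subsection{Binary branching Brownian motion: proof of Theorem \ref{binary}}

A \emph{complete Bernstein function} is a holomorphic function on $\mathbb C\setminus(-\infty,0]$ that is nonnegative on $(0,\infty)$ and maps the upper half-plane into its closure. We use the following facts from \cite[Chapters 6 and 7]{SSV}.

These functions form a convex cone that is closed under composition. Each has the form $f(\eps)=c_0+c_1\eps+\int\frac\eps{\eps+r}\,\varrho(dr)$ with $c_0,c_1,\varrho\ge0$, so $|f|\le Cf(1)$ on any compact subset of the slit plane. Consequently, a mixture of such functions that is finite at $\eps=1$ is again a complete Bernstein function. By Vitali's theorem, a finite pointwise limit on $(0,1]$ of such functions also extends to one. Finally, every nonzero complete Bernstein function satisfies
\begin{equation}\label{exponential}
\ln f(\eps)-\ln f(1)=\int_0^\infty\Big(\frac1{1+r}-\frac1{\eps+r}\Big)\varphi(r)\,dr
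\end{equation}
for some measurable $\varphi$ with values in $[0,1]$.

Let $u(t,x;\eps)=1-\E(1-\eps)^{N_t(x)}$, where $N_t(x)$ counts the BBM particles in $[x,\infty)$ at time $t$. We claim that $u(t,x;\cdot)$ extends to a complete Bernstein function. To see this, let $h=t/n$, and move each branching time back to the preceding multiple of $h$. The McKean functional of the modified process is obtained from $\eps\one_{\{x\le0\}}$ by applying $n$ times the map
\[
u\mapsto\Lambda_h\big(e^{h\partial_x^2}u\big),\qquad\Lambda_h(w)=\frac{e^hw}{1+(e^h-1)w},
\]
because the size of a Yule process at time $h$ is geometric with mean $e^h$. The heat semigroup takes mixtures, and $\Lambda_h$ is a complete Bernstein function. So the modified functional is a complete Bernstein function of $\eps$.

Given the tree, the positions at time $t$ are Gaussian. Their covariances in the modified process converge, as $n\to\infty$, to those in the BBM, and almost surely no BBM particle is located at $x$. The modified functional therefore converges to $u(t,x;\eps)$ for $\eps\in(0,1]$, which proves the claim.

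By Proposition \ref{match} and \eqref{Istep},
\[
\kappa\big(1-p(1-\eps)\big)=\lim_{m\to\infty}\int_0^\infty xe^x\,u(m,x+2m;\eps)\,dx,\qquad0<\eps\le1 .
\]
Hence $f(\eps)=1-p(1-\eps)$ extends to a complete Bernstein function, and $f(1)=1$. Combining \eqref{gfT} with \eqref{exponential}, we get
\[
\sum_{n\ge1}d_ns^n=\int_0^\infty\Big(\frac1{1+r-s}-\frac1{1+r}\Big)\varphi(r)\,dr=\sum_{n\ge1}s^n\int_0^\infty\frac{\varphi(r)}{(1+r)^{n+1}}\,dr .
\]
This is the first formula of the theorem. The second follows because $\int_0^\infty(1+r)^{-n-1}dr=1/n$. Both sequences are moment sequences of measures on $[0,1]$, so they are completely monotone. By Theorem \ref{gaps}, neither $\varphi$ nor $1-\varphi$ vanishes almost everywhere, so both sequences are positive.\qed

\end{document}
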